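\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\jz}{\langle z\rangle}

\begin{document}

\title{Dissipation in rapidly driven trapped gases at arbitrary collision rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the energy $E$ of a gas in a time--dependent trap, described by the
nonlinear Boltzmann equation with the full collision integral, with the energy
$E_L$ of the collisionless gas. Starting from equilibrium, we prove that
$E<E_L$ for every monotone potential change completed within a time $t_*$.
This time is independent of the collision rate and of the shape of the
protocol, and the amplitude need not be small. For a pulse that is switched on
and off within $t_*$ the inequality is reversed. The only exceptions are
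breathing and centre--of--mass motions, for which $E=E_L$. We also obtain the
exact leading term of $E_L-E$. For a linear ramp it generically crosses over
from a $t^7$ law to a $t^6$ law as the collision rate grows.
\end{abstract}
\maketitle

\section{Introduction}

How much energy a system absorbs when its Hamiltonian changes in a finite time
is a basic question of nonequilibrium physics. Work relations and the relative
entropy formula for dissipation \cite{Jarzynski,Kawai} constrain the answer,
but do not say whether relaxation raises or lowers it. In quantum engines,
added dephasing can lower it \cite{Feldmann}. For a trapped classical gas,
Wenin \cite{Wenin} compared the energy $E$ with its collisionless (Liouville)
value $E_L$ and found $E\le E_L$ for times short compared with the relaxation
time $\tau$. The argument is an approximate expansion for a model that relaxes
to a \emph{global} equilibrium, and so does not conserve mass or momentum
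locally. Whether the inequality holds for the full collision integral was
left open.

Collisional gases in traps are usually treated by moment or scaling
approximations \cite{GZDS,Pedri}. Exact solutions are known for the special
motions on which collisions have no effect \cite{GMRT}, and such modes have
been classified for linear equations in static traps \cite{Carrapatoso}. We
know of no earlier proof that orders $E$ and $E_L$ for the Boltzmann equation.

Here we settle the question in dimension $d\ge2$, for hard spheres and cutoff
hard potentials, and remove the restriction $t\ll\tau$. The main observation
is that the entropy balance \emph{relative to the Liouville solution} is a
Volterra equation for the stress whose inverse is positive. The H--theorem then
fixes the sign of the stress at every collision rate. The control of
fluctuations by entropy and entropy production, square--root variables and the
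weak compactness method are taken from the theory of hydrodynamic limits
\cite{BGL,SR}. Linearized limits were proved in this way in
Ref.~\cite{Levermore}, and for forces that do no work in Ref.~\cite{Mai}.

Sec.~\ref{s2} sets up the kinetic theory, and Sec.~\ref{s3} derives the
estimates and the main results. Sec.~\ref{s4} evaluates them for hard spheres
and Sec.~\ref{s5} concludes. The appendices contain the remaining proofs.

\section{General framework: kinetic theory}\label{s2}

The mass, the initial temperature and $k_B$ equal one, and $\int f\,\dd z=1$
with $z=(x,v)\in\mathbb R^{2d}$, $d\ge2$. We write $\jz=(1+|z|^2)^{1/2}$,
$k_j(s)=s^j/j!$ and $(g*h)(t)=\int_0^tg(t-s)h(s)\dd s$. A dot is a time
derivative. Integrals without limits run over all variables except time.

\subsection{Kinetic equation}

Let $\mathcal S^m$ be the class of smooth functions with
$|\partial^\alpha G|\le C_\alpha\langle x\rangle^{m-|\alpha|}$. The trap is
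\begin{equation}
U(x,t)=U_0(x)+\lambda(t)V(x),\qquad U_0,V\in\mathcal S^2,\qquad
U_0\ge c|x|^2-C .
\end{equation}
A \emph{protocol} is a continuous $\lambda$ with $\lambda(0)=0$ and
$0\le\lambda\le\Lambda$, where $\Lambda$ is fixed but arbitrary. The opposite
sign is covered by $V\to-V$. The gas starts from $f_0\propto e^{-H_0}$, with
$H_0=|v|^2/2+U_0$, and obeys
\begin{gather}
\T f=\gamma Q(f),\qquad \T=\partial_t+X_{\lambda(t)},\qquad
X_\mu=v\cdot\nabla_x-\nabla(U_0+\mu V)\cdot\nabla_v ,\label{BE}\\
Q(f)=\int\tilde B\,(f'f'_*-ff_*)\,\dd v_*\dd\sigma .
\end{gather}
Here $v',v_*'=(v+v_*\pm|v-v_*|\sigma)/2$ with $|\sigma|=1$, and $\gamma>0$ is
the inverse Knudsen number. The Liouville solution $f_L$ has $\gamma=0$. The
flow $\Phi_{s\to t}$ of $\T$ preserves volume, and for times in $[0,1]$ it
changes $\jz$ by at most a fixed factor.

For the Boltzmann equation $\tilde B=B=|v-v_*|^\nu b(\cos\chi)$, where
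$0\le\nu\le1$, $\chi$ is the deflection angle, and $b$ is bounded and positive.
We also admit the DiPerna--Lions regularization \cite{DL}
\begin{equation}
\tilde B=\frac{B_n}{1+\rho/n},\qquad \rho=\int f\,\dd v ,
\end{equation}
with bounded kernels $B_n\uparrow B$ that have the collision symmetries. The
index $n=\infty$ means $\tilde B=B$.

A \emph{solution} on $[0,T]$ is an $f\ge0$ that satisfies Eq.~\eqref{BE} in
integral form along trajectories, whose gain and loss terms are integrable
against $\jz^2\dd z\,\dd t$, and that obeys the H--theorem
\begin{equation}\label{H}
\int f\ln f\,\Big|_t+\gamma\int_0^tD\,\dd s\le\int f_0\ln f_0,\qquad
D=\frac14\int\tilde B\,(f'f_*'-ff_*)\ln\frac{f'f_*'}{ff_*}.
\end{equation}
Classical solutions with Gaussian bounds belong to this class. For $n<\infty$,
$Q$ is globally Lipschitz in $L^1$, and the construction of Ref.~\cite{DL},
with $\Phi$ in place of straight lines, gives solutions for all times.
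Renormalized solutions are obtained there as weak limits $n\to\infty$. We use
nothing about such limits except weak convergence.

\subsection{Conserved quantities}

Let $\J$ consist of the collision invariants
$\alpha(x)+\beta(x)\cdot v+c|v|^2$ with $\alpha\in\mathcal S^2$,
$\beta\in\mathcal S^1$ and \emph{constant} $c$. Put $\delta=f-f_L$. For $j(s)\in\J$,
Lipschitz in time, $\int Qj\,\dd v=0$ gives
\begin{equation}\label{cons}
\int\delta\,j\,\Big|_t=\int_0^t\!\int\delta\,\T j\,\dd s .
\end{equation}
Define $F=v\cdot\nabla V$ and $\Delta(t)=-\int V\delta$. Since $\T V=F$ and
$\T H_0=-\lambda F$, we have $\dot\Delta=-\int F\delta$, and the energy
$E=\int(H_0+\lambda V)f$ satisfies
\begin{equation}\label{En}
E_L(t)-E(t)=\int_0^t[\lambda(t)-\lambda(s)]\,\dot\Delta(s)\,\dd s .
\end{equation}

Collisions act on $F$ only after a certain odd number $p$ of time derivatives.
We define $p$ and a function $W$ as follows.
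\begin{enumerate}
\item If $\nabla^2V$ is not a constant multiple of the identity, then $p=1$
and $W=V$. This is the generic case.
\item If $V=\kappa|x|^2/2+\mathrm{const}$ with $\kappa\ne0$, after a shift of
the origin, then $p=3$ and $W=-\kappa(2U_0+x\cdot\nabla U_0)$. The pair $(U_0,V)$ is
\emph{exceptional} if $U_0$ is isotropic and harmonic.
\item If $V$ is affine, put $W_0=V$ and $W_{i+1}=-\nabla U_0\cdot\nabla W_i$.
Then $W$ is the first $W_i$ that is not affine, and $p=2i+1$. The pair is
\emph{exceptional} if all $W_i$ are affine.
\end{enumerate}
The exceptional pairs drive the known breathing and centre--of--mass modes
\cite{GMRT,Carrapatoso}. Let $\phi=v\cdot\nabla^2W\,v$, and let $S(x)$ be the
traceless part of $\nabla^2W$. App.~\ref{aA} proves the following.

\begin{lemma}\label{L1}
For an exceptional pair $E=E_L$ at all times. For any other pair
$S\not\equiv0$, and for $r,s\in[0,1]$ there are $I_r(s)\in\J$ with
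\begin{equation}\label{I}
I_r(r)=F,\qquad \T I_r(s)=k_{p-1}(r-s)\,\phi+O(|r-s|^p\jz^2).
\end{equation}
This remains true if a constant multiple of $|v|^2$ is added to $\phi$.
\end{lemma}

\subsection{Entropy}

Let $h=\int[f\ln(f/f_L)-f+f_L]$ be the relative entropy. The Liouville flow
conserves $\int f_L\ln f_L$, so Eq.~\eqref{H} reads
\begin{equation}\label{Sig}
h(s)+\gamma\int_0^sD\,\dd r\le\Sigma(s):=-\int\delta\ln f_L .
\end{equation}
With $u=\sqrt f-\sqrt{f_L}$ and $q=\sqrt{f'f_*'}-\sqrt{ff_*}$ we have the
standard bounds
\begin{equation}\label{sq}
\int u^2\le h,\qquad \int\tilde Bq^2\le D .
\end{equation}
For $\xi,\zeta\ge0$ and $w\ge2$ we also use the elementary alternative
\begin{align}
\zeta\le e^w\xi:&\quad|\zeta-\xi|\le2e^{w/2}\sqrt\xi\,|\sqrt\zeta-\sqrt\xi|,
\label{e1}\\
\zeta>e^w\xi:&\quad\zeta-\xi\le\frac1w(\zeta-\xi)\ln\frac\zeta\xi,\qquad
\zeta\le\frac2w\Big(\zeta\ln\frac\zeta\xi-\zeta+\xi\Big).\label{e2}
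\end{align}

\section{Distribution function: Entropy estimates}\label{s3}

From now on the pair is not exceptional. All times lie below some $t_*\le1$,
which we reduce finitely often, and $n\ge n_0$. The numbers $t_*,n_0$ and the
positive constants $c,C$ depend only on $d,U_0,V,\Lambda$ and the kernels.
They never depend on $\gamma$, $\lambda$, $n$ or the solution.

\subsection{Liouville function}

The departure of $f_L$ from local equilibrium is measured by
\begin{equation}
a=k_p*\lambda,\qquad A(s)=\int_0^sa\,\dd r .
\end{equation}
Because $\lambda\ge0$, we have $\dot a=k_{p-1}*\lambda\ge0$, $A\le sa$ and
$a\le Cs^2$. Write
\begin{equation}
\ln f_L=J+R,\qquad J(s)=\ln f_0-\int_0^s\lambda(r)I_r(s)\,\dd r\in\J .
\end{equation}
We have $\T\ln f_L=0$ and $\T\ln f_0=\lambda F$, and $p-1$ is even. Hence
Eq.~\eqref{I} gives
\begin{equation}\label{TR}
\T R=-\T J=\dot a\,\phi+O(aw),\qquad R(0)=0 .
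\end{equation}
Here we have introduced the weight
\begin{equation}
w=2+\tfrac18\ln(\max f_0/f_L),\qquad \T w=0,\qquad c\jz^2\le w\le C\jz^2 .
\end{equation}
Now integrate Eq.~\eqref{TR} along trajectories. Using $|\phi|\le Cw$,
$|X_\mu\phi|\le Cw^{3/2}$ and $\int_0^s\dot a(r)(s-r)\dd r=A$, we find
\begin{equation}\label{R}
|R|\le Caw,\qquad |R-a\phi|\le C\min\{Aw^{3/2},\,aw\}.
\end{equation}

\subsection{Deviation from the Liouville function}

By Eq.~\eqref{cons} with $j=J$,
\begin{equation}\label{bal}
\Sigma(s)=-\int\delta R\,\Big|_s+\int_0^s\!\int\delta\,\T R\,\dd r .
\end{equation}
If $a$ vanishes on an initial interval, then $\Sigma=0$ and $f=f_0$ there.
After a shift of the time origin we may thus assume $a(s)>0$ for $s>0$, and
also $a\le1$.

Entropy does not control cubic moments, so we truncate both the density and
the weight:
\begin{equation}
\tilde f=\min\{f,e^wf_L\},\qquad \omega=w\min\{w^{1/2},a^{-1/2}\},\qquad
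M(s)=\int\omega\,|\tilde f-f_L| .
\end{equation}
Note that $w\le\omega\le w^{3/2}$ and $e^w=Cf_L^{-1/8}$. Eq.~\eqref{e1} with
the Cauchy--Schwarz inequality, and Eq.~\eqref{e2}, give
\begin{equation}\label{Mh}
M\le C\sqrt h,\qquad \int w\,(f-\tilde f)\le2h .
\end{equation}
Let a bar denote the supremum over $[0,s]$. By Eqs.~\eqref{TR}--\eqref{bal}
and \eqref{Mh}, $\bar\Sigma\le Ca(\bar M+2\bar h)$. Since
$h\le\Sigma$ and $\bar\Sigma<\infty$, the last term can be absorbed. Together with
$\bar M^2\le C\bar h$ this yields
\begin{equation}\label{apr}
\bar h\le\bar\Sigma\le Ca\bar M,\qquad \bar M\le Ca,\qquad
\int\omega|\delta|\le M+\frac{2h}{\sqrt a}\le C\bar M .
\end{equation}
The collision integral enters through two further estimates, proved in
App.~\ref{aB}.

\begin{lemma}\label{L2}
$M$ is locally absolutely continuous for $s>0$, and for almost all $s$
\begin{align}
\dot M&\le C\gamma\big(\sqrt D+D/\sqrt a\big),\label{Md}\\
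a&\le C_1\big(\sqrt D+M\big).\label{coer}
\end{align}
\end{lemma}

\subsection{Stress}

The stress removed by collisions is $y=-\int\delta\phi$. By Eq.~\eqref{R},
$|R-a\phi|\le C(A+a^{3/2})\omega$. So Eq.~\eqref{bal} becomes the Volterra
equation
\begin{equation}\label{Volt}
ay-\int_0^s\dot a\,y\,\dd r=\Sigma-\mathcal E,\qquad
|\mathcal E|\le C(A+a^{3/2})\bar M .
\end{equation}
Put $Y=\int_0^s\dot a\,y\,\dd r$. Then
$\dd(Y/a)/\dd s=\dot a(\Sigma-\mathcal E)/a^2$, and $Y/a\to0$ as $s\to0$ because
$|y|\le Ca$. Therefore
\begin{equation}
y=\mathcal V(\Sigma-\mathcal E),\qquad
\mathcal VZ:=\frac Za+\int_0^s\frac{\dot aZ}{a^2}\,\dd r .
\end{equation}
The operator $\mathcal V$ preserves positivity. If $Z=\int_0^s\zeta\,\dd r$ with
$\zeta\ge0$, Fubini's theorem gives $\mathcal VZ=\int_0^s(\zeta/a)\dd r$. In
particular $\mathcal VA=s$ and $\mathcal Va^{3/2}=3\sqrt a\le Cs$. With
Eq.~\eqref{Sig} we obtain
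\begin{equation}\label{yP}
y\ge P-Cs\bar M,\qquad
P(s):=\int_0^s\Big(\frac{\dot a\,h}{a^2}+\frac{\gamma D}{a}\Big)\dd r .
\end{equation}

It remains to show that $P$ dominates the error, however small or large
$\gamma$ is. Let $\eta=1/(2C_1)$ and $\Psi=\min\{M,\eta a\}$. At almost every
time one of two cases occurs.
\begin{itemize}
\item If $M<\eta a$, then $\sqrt D\ge\eta a$ by Eq.~\eqref{coer}. Hence
$\dot P\ge c\gamma a$, and Eq.~\eqref{Md} gives
$\dot\Psi=\dot M\le C\gamma D/a\le C\dot P$.
\item If $M\ge\eta a$, then $h\ge ca^2$ by Eq.~\eqref{Mh}. Hence
$\dot P\ge c\dot a$, and $\dot\Psi=\eta\dot a\le C\dot P$.
\end{itemize}
Since $\Psi(0+)=0$, it follows that $\Psi\le CP$. Also $M\le C\Psi$, because
$M\le Ca$. As $P$ is nondecreasing, we conclude for small $t_*$ that
\begin{equation}\label{key}
\bar M\le CP,\qquad y\ge P/2,\qquad \dot P\ge c\min\{\dot a,\gamma a\}.
\end{equation}

\subsection{Energy}

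Eq.~\eqref{cons} with $j=I_t$ links the stress to $\Delta$:
\begin{equation}\label{Dy}
\dot\Delta(t)=(k_{p-1}*y)(t)+O\big((k_p*\bar M)(t)\big).
\end{equation}
By Eq.~\eqref{key} and $k_p(t-s)\le t\,k_{p-1}(t-s)$, this is at least
$\frac14k_{p-1}*P=\frac14k_p*\dot P$ for small $t_*$. Moreover
$\min\{\dot a,\gamma a\}\ge\min\{k_{p-1},\gamma k_p\}*\lambda$, and
\[
\big(k_p*\min\{k_{p-1},\gamma k_p\}\big)(s)\ge c\,s^{2p}\min\{1,\gamma s\},
\]
as one sees by integrating over $[s/2,s]$ only. With Eq.~\eqref{En} we have
proved the main result.

\begin{theorem}\label{T1}
Let $(U_0,V)$ be not exceptional. There are $t_*,c>0$ and $n_0$ such that for
every $\gamma>0$, every protocol, every $n_0\le n\le\infty$, every solution and
all $t\le t_*$,
\begin{equation}\label{main}
\dot\Delta(t)\ge c\int_0^t(t-r)^{2p}\min\{1,\gamma(t-r)\}\,\lambda(r)\,\dd r .
\end{equation}
In particular:

(a) If $\lambda(t)=\max_{[0,t]}\lambda>0$, for instance in a monotone change,
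then $E(t)<E_L(t)$.

(b) If $\lambda(t)=0$ and $\lambda\not\equiv0$ on $[0,t]$, then $E(t)>E_L(t)$.
\end{theorem}

The gap in (a) is bounded below independently of $n$. If $U(\cdot,t)$ is
bounded below, the energy is weakly lower semicontinuous in $L^1$. Then (a)
holds, with the same gap, for every weak limit of regularized solutions. It
therefore needs no assumption on the existence of smooth solutions.

To state the exact leading term, let
$[\psi]=\psi'+\psi_*'-\psi-\psi_*$ and let
$\LL\psi=-\int Bf_{0*}[\psi]\,\dd v_*\dd\sigma$ be the linearized collision
operator. It is self--adjoint and nonnegative in $L^2(f_0\dd z)$, whose scalar
product we write $\langle\cdot,\cdot\rangle$. It is the sum of a bounded
operator and multiplication by the collision frequency, and its kernel consists
of the collision invariants at each $x$ \cite{CIP}. Define
\begin{equation}
\Gamma(\theta)=\langle\phi,(1-e^{-\theta\LL})\phi\rangle,\qquad
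\Gamma_\gamma(s)=\Gamma(\gamma s).
\end{equation}
This function is concave and increases from $0$ to
$\Gamma(\infty)=2\int\rho_0|S|^2\dd x>0$, where $\rho_0=\int f_0\,\dd v$ and
$|S|^2=\mathrm{tr}\,S^2$.

\begin{theorem}\label{T2}
Let $\ell=\max_{[0,t]}\lambda$. As $t\to0$, with $n=\infty$ or $n\to\infty$,
\begin{equation}\label{law}
\dot\Delta(t)=(k_{2p-1}*\Gamma_\gamma*\lambda)(t)
+o\big(\ell\,t^{2p+1}\min\{1,\gamma t\}\big).
\end{equation}
The error is uniform over protocols, solutions and $\gamma t\le\Theta$, for
each fixed $\Theta$. If $\mathrm{tr}\,\nabla^2W$ is constant, it is uniform over
all $\gamma>0$.
\end{theorem}

The proof is in App.~\ref{aC}. Formal linear response suggests the form of
Eq.~\eqref{law}. The theorem establishes it for the nonlinear equation, with
$\ell$ of order one allowed.

Finally consider the model of Ref.~\cite{Wenin}, $\T f=-(f-f_g)/\tau$, where
$f_g\propto e^{-\beta(H_0+\lambda V)}$ has the same norm and energy as $f$. Let
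$V_\perp$ be the component of $V$ orthogonal to $1$ and $H_0$ in $L^2(f_0)$.
It is nonzero unless $V$ is constant. App.~\ref{aD} proves the following.

\begin{theorem}\label{T3}
In this model, for $d\ge1$, nondecreasing protocols and small $t+\lambda(t)$,
\begin{equation}\label{rt}
E_L-E=\big[\|V_\perp\|^2+O(t+\lambda(t))\big]
\iint_{0<r<s<t}\big(1-e^{-(s-r)/\tau}\big)\,\dd\lambda(r)\,\dd\lambda(s),
\end{equation}
uniformly in $\tau>0$.
\end{theorem}

So the restriction $t\ll\tau$ is unnecessary in that model too. For
$\lambda=\alpha t$ and $t\ll\tau$, Eq.~\eqref{rt} gives the fraction
$t/(3\tau)$ of $\lambda^2\|V_\perp\|^2/2$. This corrects the fraction
$(t/\tau)^2$ found in Ref.~\cite{Wenin}.

\section{Analytical example}\label{s4}

For a linear ramp $\lambda=\alpha t$, Eqs.~\eqref{En} and \eqref{law} give
\begin{equation}\label{ramp}
E_L-E=[1+o(1)]\,\alpha^2\int_0^t\frac{(t-s)^{2p+3}}{(2p+3)!}\,
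\Gamma(\gamma s)\,\dd s .
\end{equation}
Since $\Gamma(\theta)$ is comparable to $\min\{1,\theta\}$, this shows that the
bound \eqref{main} has the optimal order.

Take hard spheres in $d=3$, with $B=|v-v_*|/4\pi$. Then $\gamma$ is the particle
number times the total cross section. For the relative velocity
$g=|g|\hat g$ one has
$[\phi]=\frac12|g|^2(\sigma\cdot S\sigma-\hat g\cdot S\hat g)$. The angular mean
of $[\phi]^2$ is $|g|^4|S|^2/15$, and the thermal mean of $|g|^5$ is
$384/\sqrt\pi$. Hence
\begin{equation}
\Gamma'(0)=\frac14\int Bf_0f_{0*}[\phi]^2
=\frac{32}{5\sqrt\pi}\int\rho_0^2|S|^2\,\dd x .
\end{equation}
Now compress one axis of a harmonic trap, $\omega_1^2\to\omega_1^2+\alpha t$.
Then $V=x_1^2/2$, $p=1$ and $|S|^2=2/3$. The trace of $\nabla^2V$ is constant, so
Eq.~\eqref{ramp} holds uniformly in $\gamma$. In terms of the mean collision
rate $\gamma_c=4\pi^{-1/2}\gamma\int\rho_0^2\,\dd x$,
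\begin{equation}
E_L-E\simeq
\begin{cases}
\alpha^2\gamma_c\,t^7/4725, & \gamma_ct\ll1,\\[2pt]
\alpha^2t^6/540, & \gamma_ct\gg1 .
\end{cases}
\end{equation}
The initial relaxation rate $\gamma\Gamma'(0)/\Gamma(\infty)=4\gamma_c/5$ agrees
with the value known from the moment method \cite{GZDS}.

For the same ramp and $t\ll\tau$, Eq.~\eqref{rt} gives
$5\alpha^2t^3/(72\omega_1^4\tau)$. The global relaxation model thus has the right
sign but is off by four powers of $t$. Real collisions must wait for shear to
build up, and the stress they remove must then act back on the density.

\section{Conclusion and outlook}\label{s5}

For every pair $(U_0,V)$ in our class, collisions either have no effect on the
energy or strictly reduce it in all fast monotone changes. In the second case
they strictly increase it after every fast pulse of one sign. Both statements
hold in one time window, from the collisionless to the hydrodynamic regime.

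We have not computed $t_*$, and protocols that change sign are not covered.
For weak limits of regularized solutions we claim only part (a) of
Theorem~\ref{T1}, since energy could be lost in the limit. When
$\gamma t\to\infty$ and $\mathrm{tr}\,\nabla^2W$ is not constant, we prove the
bound \eqref{main} but not Eq.~\eqref{law}. That would require control of the
heat flux, which entropy does not provide.

\appendix

\section{Proof of Lemma \ref{L1}}\label{aA}

Suppose $\nabla^2G=m(x)\mathbf 1$. For $i\ne j$ we have
$\partial_im=\partial_j(\partial_i\partial_jG)=0$, so $m$ is constant. A Hessian
with zero traceless part is therefore a constant multiple of the identity.
This gives $S\not\equiv0$ in case 1. It does so in case 3 as well, because
$W\in\mathcal S^1$ is not affine.

In case 2, $S\equiv0$ would make $W$ a polynomial $c_0+c_1\cdot x+c_2|x|^2$. The
operator $2+x\cdot\nabla$ is bijective on these polynomials. It is injective on
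smooth functions, since its null functions are homogeneous of degree $-2$. So
$U_0$ would be isotropic and harmonic.

Next we compute
\begin{align*}
X_\mu(v\cdot\nabla G)&=v\cdot\nabla^2G\,v-\nabla(U_0+\mu V)\cdot\nabla G,\\
X_{\mu'}X_\mu F&=v\cdot\nabla W-2(\mu+\mu')\kappa^2x\cdot v
&&\text{(case 2)},\\
X_{\mu'}X_\mu(v\cdot\nabla W_i)&=v\cdot\nabla W_{i+1}
&&\text{(case 3, $W_i$ affine)}.
\end{align*}
In every nonexceptional case it follows that
\begin{equation}\label{chain}
X_{\mu_j}\cdots X_{\mu_1}F\in\J\quad(j<p),\qquad
X_{\mu_p}\cdots X_{\mu_1}F-\phi\in\J ,
\end{equation}
with polynomial dependence on the $\mu_i$. Define
\[
F_0=F,\qquad F_j(s)=\int_s^rX_{\lambda(s')}F_{j-1}(s')\,\dd s',\qquad
I_r(s)=\sum_{j=0}^pF_j(s)-k_p(r-s)\phi .
\]
Then $I_r(s)\in\J$ and $I_r(r)=F$. The sum telescopes under $\T$:
\[
\T I_r=k_{p-1}(r-s)\phi+X_{\lambda(s)}\big[F_p-k_p(r-s)\phi\big].
\]
By Eq.~\eqref{chain} the bracket is an element of $\J$ of size $O(|r-s|^p)$.
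Since $X_\mu$ maps $\J$ to functions of order $\jz^2$, Eq.~\eqref{I} follows.
Adding a constant multiple of $|v|^2$ to $\phi$ preserves Eq.~\eqref{chain}.

For an exceptional pair, $F$ lies in a finite--dimensional subspace of $\J$ that
is invariant under all $X_\mu$. In case 2 it is spanned by
$1,x_i,v_i,|x|^2,x\cdot v,|v|^2$, and in case 3 by $1,W_i,v\cdot\nabla W_i$. By
Eq.~\eqref{cons} the corresponding moments of $\delta$ solve a linear ordinary
differential equation with zero initial data. So $\dot\Delta=0$ and $E=E_L$.

\section{Proof of Lemma \ref{L2}}\label{aB}

\emph{Eq.~\eqref{Md}.} Along trajectories $f_L$ and $w$ are constant, and $\omega$
is nonincreasing and locally Lipschitz. Moreover
\begin{equation}\label{trunc}
\T\tilde f=\gamma\,\mathbf 1_{\{f<e^wf_L\}}Q(f).
\end{equation}
So $M$ is locally absolutely continuous, and
$\dot M\le\gamma\int\omega\mathbf 1_{\{f<e^wf_L\}}|Q|$. Apply Eqs.~\eqref{e1} and
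\eqref{e2} with $\xi=ff_*$ and $\zeta=f'f_*'$. Where $f<e^wf_L$,
\[
|f'f_*'-ff_*|\le2e^w\sqrt{f_Lf_*}\,|q|
+\frac1w(f'f_*'-ff_*)\ln\frac{f'f_*'}{ff_*}.
\]
As $\omega/w\le a^{-1/2}$, the second term contributes at most $4\gamma D/\sqrt a$. By
Eq.~\eqref{sq}, the first contributes at most
\[
2\gamma\sqrt D\,\Big(\int Bw^3e^{2w}f_Lf_*\Big)^{1/2}\le C\gamma\sqrt D .
\]
Here we used that $e^{2w}f_L=Cf_L^{3/4}$ has a Gaussian bound, that
$B\le C\langle v\rangle\langle v_*\rangle$, and that $\int wf\le C$ by
Eq.~\eqref{apr}.

\emph{Eq.~\eqref{coer}.} Since $S\not\equiv0$, we can fix a collision--invariant
set $\Omega=\{|x|\le L,\ |v|^2+|v_*|^2\le L^2\}$ with
$\int_\Omega B|[\phi]|>0$. The set $\{\rho>n\}$ has measure at most $1/n$, and
$\tilde B\ge B_n/2$ outside it. Thus $\int_\Omega\tilde B|[\phi]|\ge c$ for
$n\ge n_0$.

Let $q_L$ be $q$ evaluated for $f_L$. On $\Omega$, $f_L$ is bounded above and
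below, and Eq.~\eqref{R} gives
\begin{equation}\label{qL}
q_L=\sqrt{f_Lf_{L*}}\,\big(e^{[R]/2}-1\big),\qquad [R]=a[\phi]+O(sa).
\end{equation}
Hence $\int_\Omega\tilde B|q_L|\ge ca$ for small $t_*$. Next,
\begin{equation}\label{exp}
\sqrt{ff_*}-\sqrt{f_Lf_{L*}}=u\sqrt{f_{L*}}+\sqrt{f_L}\,u_*+uu_* ,
\end{equation}
and likewise for the primed variables. On bounded sets $|u|+u^2\le C|\delta|$,
so $\int_\Omega\tilde B|q-q_L|\le C\int|\delta|\le C(M+h)$. Finally
$\int_\Omega\tilde B|q|\le C\sqrt D$. Therefore $a\le C(\sqrt D+M+h)$, and the
term $h\le Ca^2$ can be absorbed.

\section{Proof of Theorem \ref{T2}}\label{aC}

Put $\epsilon=\ell t^{p+1}$, $\theta=\gamma t$ and $\theta_1=\min\{1,\theta\}$.
Integrating Eq.~\eqref{Md}, and using Eqs.~\eqref{Sig}, \eqref{apr} and
$P\le2y\le C\bar M$, we get at time $t$
\[
\bar M\le C\sqrt{\theta\Sigma}+C\sqrt a\,P
\le C\sqrt{\theta\epsilon\bar M}+C\sqrt\epsilon\,\bar M .
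\]
Together with Eq.~\eqref{apr} this gives
\begin{equation}\label{small}
\bar M\le C\theta_1\epsilon,\qquad \bar\Sigma\le C\theta_1\epsilon^2,\qquad
\frac1t\int_0^tD\,\dd s\le C\epsilon^2\,\frac{\theta_1}{\theta}.
\end{equation}
The error in Eq.~\eqref{Dy} is thus negligible, and $y/(\theta_1\epsilon)$ is
bounded. Since $k_{p-1}*\dot a=k_{2p-1}*\lambda$, it suffices to prove the
following. Every sequence with $t\to0$ and $n\to\infty$ in the stated range has a
subsequence along which
\begin{equation}\label{goal}
\frac{y-\dot a*\Gamma_\gamma}{\theta_1\epsilon}\rightharpoonup0
\end{equation}
weakly in the rescaled time $\hat s=s/t\in[0,1]$.

\emph{Weak limits.} By Eqs.~\eqref{sq} and \eqref{small} we may assume that
$\theta\to\theta_\infty\in[0,\infty]$, that $a/\epsilon\to\hat a$ in $C^1[0,1]$, and
that $2u/\epsilon\rightharpoonup\sqrt{f_0}\,\xi$ in $L^2(\dd\hat s\,\dd z)$. As
$\delta=2\sqrt{f_L}\,u+u^2$, also $\delta/\epsilon\to f_0\xi$ in distributions. Put
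$g=\hat a\phi+\xi$.

Eqs.~\eqref{qL} and \eqref{exp} identify the limit of $q/\epsilon$ on bounded
sets, because $uu_*/\epsilon\to0$ in $L^1$ there. On such sets $\tilde B$ is bounded
and tends to $B$ in measure. Since $\tilde B^{1/2}q/\epsilon$ is bounded in $L^2$,
\begin{equation}\label{qlim}
\tilde B^{1/2}q/\epsilon\rightharpoonup\tfrac12(Bf_0f_{0*})^{1/2}[g]
\quad\text{in }L^2 .
\end{equation}
The weight $\omega$ in Eq.~\eqref{apr} controls the tails:
\begin{equation}\label{tail}
\int_{|z|>L}w|\delta|\le C\theta_1\epsilon\,(L^{-1}+\sqrt\epsilon).
\end{equation}

\emph{Case $\theta_\infty<\infty$.} For $\psi\in C_c^\infty$, test
Eq.~\eqref{trunc} with $\psi\circ\Phi_{r\to s}$, integrate over $0<r<s$, and
divide by $\theta\epsilon$. Write $f'f_*'-ff_*=2\sqrt{ff_*}\,q+q^2$. By
Eqs.~\eqref{Mh} and \eqref{small}, the $q^2$ term and the difference
$f-\tilde f$ contribute $O(\epsilon)$.

The factor $\mathbf 1_{\{f<e^wf_L\}}\sqrt f\,\psi\circ\Phi_{r\to s}$ is bounded, is
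supported in a fixed compact set, and tends to $\sqrt{f_0}\,\psi$ in measure.
Also $\sqrt f\to\sqrt{f_0}$ in $L^2(\jz^2\dd z)$, uniformly in time. So the
coefficient of $\tilde B^{1/2}q/\epsilon$ converges strongly in $L^2$. By
Eq.~\eqref{qlim} and the collision symmetries,
\begin{equation}\label{lin}
\frac1{\theta\epsilon}\int\delta\psi\,\Big|_{t\hat s}\longrightarrow
\int_0^{\hat s}\!\int Bf_0f_{0*}[g]\psi\,\dd r
=-\int_0^{\hat s}\langle g,\LL\psi\rangle\,\dd r .
\end{equation}
Multiplying by $\theta$ gives
$\langle g,\psi\rangle=\hat a\langle\phi,\psi\rangle
-\theta_\infty\int_0^{\hat s}\langle g,\LL\psi\rangle\dd r$. The structure of $\LL$
recalled in Sec.~\ref{s3} makes $C_c^\infty$ a core. This equation therefore has
the unique solution
\[
g(\hat s)=\int_0^{\hat s}e^{-\theta_\infty(\hat s-r)\LL}\phi\,\dd\hat a(r).
\]
By Eq.~\eqref{tail} we may let $\psi$ tend to $\phi$ in Eq.~\eqref{lin}. Thus
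\[
\frac{y(t\hat s)}{\theta\epsilon}\longrightarrow
\int_0^{\hat s}\dd\hat a(r)\int_0^{\hat s-r}\Gamma'(\theta_\infty r')\,\dd r' .
\]
This is also the limit of $\dot a*\Gamma_\gamma/(\theta\epsilon)$, which proves
Eq.~\eqref{goal}.

\emph{Case $\theta_\infty=\infty$, with $\mathrm{tr}\,\nabla^2W$ constant.} By
Lemma~\ref{L1} we may take $\phi=v\cdot Sv$. This leaves $\Gamma$ unchanged and
makes $\phi$ orthogonal to the collision invariants. Eqs.~\eqref{small} and
\eqref{qlim} give $[g]=0$, so $\langle g,\phi\rangle=0$. With Eq.~\eqref{tail},
\[
y/\epsilon\rightharpoonup-\langle\xi,\phi\rangle=\hat a\|\phi\|^2
=\hat a\,\Gamma(\infty),
\]
which again is Eq.~\eqref{goal}.

\section{Proof of Theorem \ref{T3}}\label{aD}

Let $m=\int Vf$ and $m_0=\int Vf_0$. Relaxation conserves energy, so
$E=E(0)+\int_0^tm\,\dd\lambda$ and $E_L-E=\int_0^t\Delta\,\dd\lambda$. Duhamel's
formula gives
\begin{equation}\label{Duh}
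\Delta(t)=\int_0^t\frac{e^{-(t-s)/\tau}}{\tau}
\Big[\int(f_L-f_g)(s)\;V\circ\Phi_{s\to t}\,\dd z\Big]\dd s .
\end{equation}
Remainders of densities below are measured in $L^1(\jz^2\dd z)$. Integrating
$\T H_0=-\lambda F$ along trajectories gives
$\ln(f_L/f_0)=O(s\lambda(s)\jz^2)$. Hence $f_L=f_0+O(s\lambda(s))$.

As long as $|m-m_0|\le1$, we have $E=E(0)+O(\lambda)$. The energy of $f_g$ decreases
strictly with $\beta$, and its derivative at $(\beta,\lambda)=(1,0)$ is minus the
variance of $H_0$. So $\beta=1+O(\lambda)$ and $f_g=f_0+O(\lambda)$. Then
Eq.~\eqref{Duh} gives $m=m_0+O(\lambda)$, uniformly in $\tau$. By continuity the
condition $|m-m_0|\le1$ persists while $\lambda$ is small.

It follows that $\int H_0f_g=E-\lambda\int Vf_g=E(0)+O(\lambda^2)$. To first order,
$f_g/f_0-1$ is $-\lambda V$ plus a combination of $1$ and $H_0$. We have just
shown that it is orthogonal to $H_0$ to that order, and it is orthogonal to $1$ by
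normalization. Thus
\[
f_g=f_0(1-\lambda V_\perp)+O(\lambda^2).
\]
Since $V\circ\Phi_{s\to t}=V+O(t\jz^2)$, the bracket in Eq.~\eqref{Duh} equals
$\lambda(s)[\|V_\perp\|^2+O(t+\lambda(t))]$. Finally,
\[
\int_0^t\frac{e^{-(t-s)/\tau}}{\tau}\lambda(s)\,\dd s
=\int_0^t\big(1-e^{-(t-r)/\tau}\big)\dd\lambda(r),
\]
and integrating $\Delta$ against $\dd\lambda$ gives Eq.~\eqref{rt}.

\end{document}
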